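# Dedekind's problem for lattice-based algebras: an application of Priestley duality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dedekind's problem asks for the size of the free distributive lattice on $n$ generators. Kleitman proved that its logarithm is asymptotic to the width of the $n$-cube. For lattices with additional operations, such as bilattices and p-algebras, duality theory describes the free algebras $F(n)$, but asymptotic formulae have been available only in particular cases. We prove such a formula for every non-trivial finitely generated variety of distributive-lattice-based algebras. If $q$ is the largest size of a subdirectly irreducible member, then $\log|F(n)|$ is asymptotic either to $c_0q^n$ or to $c_1q^n/\sqrt n$. We give a finite formula for $c_0$ and identify $c_1$ as the value of a Gaussian variational problem. In the second case Kleitman's theorem holds as it stands: $\log|F(n)|$ is asymptotic to the width of the Priestley dual. We also prove that $q^{-n}\log|F(n)|$ converges without any assumption of distributivity.

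## 1. Introduction

This paper determines how fast free algebras grow in a finitely generated variety of distributive lattices with additional operations. In logical terms, we count the inequivalent formulae in $n$ variables of a finite-valued logic whose conjunction and disjunction form a distributive lattice. The other connectives may be arbitrary.

The question arises whenever a duality is set up for such a variety. Cabrer, Craig and Priestley [6] obtained a duality and a product representation for the varieties $\mathcal V_m$ of prioritised default bilattices. They described the free algebras as lattices of up-sets, showed that the one-generated free algebra in $\mathcal V_1$ has 5879 elements, and gave rough bounds for one generator in general. Our results yield, for each $m$,
$$\log|F_{\mathcal V_m}(n)|\sim \frac{(3m+4)^{n+1/2}}{\sqrt{\pi n}}\qquad(n\to\infty).$$
All logarithms are to base 2.

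We first recall what is known. The Priestley dual of the free bounded distributive lattice is the cube $\mathbf 2^n$, and the subsets of a largest antichain generate $2^{\binom n{\lfloor n/2\rfloor}}$ distinct up-sets. Kleitman [16] proved that this lower bound is asymptotically correct on the logarithmic scale. Alekseev [1] treated order-preserving maps on powers of an arbitrary finite poset. Other individual cases include Kleene algebras [5] and certain clones of monotone functions on three elements [15].

General results have been less precise. Hobby and McKenzie [13, Chapter 12] give doubly exponential lower bounds for congruence distributive varieties. Berman [4] found the order of magnitude of $\log|F(n)|$ when the generator is a simple algebra of Boolean or lattice type. For finite groups, Xue, Yang and Yao [21] recently obtained an asymptotic formula for $\log|F(n)|$, answering questions of Olshanskii [20].

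In our setting the dual of $F(n)$ is usually not a power of a poset. It is assembled from several such powers, joined by relations which need not be orders, and freedom of choice in one part can exclude freedom in another. Our task is to find the best compromise between the parts.

Let $q$ be the largest size of a subdirectly irreducible algebra in the variety. Call an algebra $S$ *orderable* if some partial order other than equality is a subuniverse of $S^2$. Our principal results are the following two alternatives.

- If some $q$-element subdirectly irreducible is not orderable, then
$$\log|F(n)|\sim c_0\,q^n,$$
where $c_0>0$ is an explicit rational multiple of the logarithm of an integer (Theorem 4.3).
- Otherwise
$$\log|F(n)|\sim \operatorname{width}\mathsf H(F(n))\sim c_1\,\frac{q^n}{\sqrt n},$$
where $\mathsf H$ denotes the Priestley dual and $c_1\in(0,\infty)$ is given by an explicit variational problem (Theorem 5.4).

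In particular $\log|F(n+1)|/\log|F(n)|\to q$. Since constants may be added to the signature, the theorems also count polynomial functions.

The paper is arranged as follows. Section 2 extracts the finite data on which the constants depend, and Section 3 collects the counting tools. Section 4 describes all but a negligible part of $\mathsf H(F(n))$ and computes $c_0$. Section 5 proves the Width Theorem and evaluates $c_1$ in examples. In a short final section we drop distributivity and show that the first alternative still holds, though without the formula for $c_0$. The second alternative remains open for non-distributive lattices.

## 2. Reduced prime filters and the relations between them

Fix a finite algebra $M$, with $|M|>1$, which has term operations making it a lattice. Let $F(n)$ be the free algebra on $n$ generators in $\mathcal V=\mathbb{HSP}(M)$. By Jónsson's Lemma [14], the subdirectly irreducible members of $\mathcal V$ lie in $\mathbb{HS}(M)$. Let $q$ be their largest size, and let $\mathcal S$ contain one algebra from each isomorphism class of $q$-element subdirectly irreducibles.

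*Until Section 6 we assume that the lattice is distributive.* For a finite distributive lattice $L$, let $\mathsf H(L)$ be its set of prime filters, ordered by inclusion. Then $L\cong\operatorname{Up}(\mathsf H(L))$, where $\operatorname{Up}(P)$ denotes the lattice of up-sets of $P$.

Let $S\in\mathcal V$ be finite and let $p\subseteq S$. Define
$$a\sqsubseteq_p b\iff \text{$f(a)\in p$ implies $f(b)\in p$, for every unary polynomial $f$ of $S$}.$$
This is a quasi-order. It is the largest reflexive subuniverse of $S^2$ containing no pair $(a,b)$ with $a\in p$ and $b\notin p$. Its symmetric part $\Omega(p)$ is the Leibniz congruence of $p$, that is, the largest congruence for which $p$ is a union of classes. We call $p$ *reduced* if $\Omega(p)$ is equality.

The next lemma is an elementary instance of the distinction between the Boolean and lattice types of [13].

**Lemma 2.1.** *Let $S\in\mathcal V$ be finite.*

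(i) *$S$ has a reduced prime filter if and only if it is subdirectly irreducible.*

(ii) *If $p$ is a reduced prime filter, then $S$ is orderable if and only if $\sqsubseteq_p$ is not equality.*

*Proof.* Write a prime filter as $p={\uparrow}j$, where $j$ is join-irreducible with lower cover $j_*$. The polynomial $(x\wedge j)\vee j_*$ equals $j$ on $p$ and $j_*$ elsewhere.

If $p$ is reduced, every non-trivial congruence identifies a member of $p$ with a non-member, and hence identifies $j$ with $j_*$. So $S$ is subdirectly irreducible. Conversely, a prime filter separating two elements identified by the monolith is reduced.

For (ii), if $\sqsubseteq_p$ is not equality then it witnesses orderability. Suppose that it is equality, and let $r$ be a reflexive subuniverse of $S^2$ containing a pair $(a,b)$ with $a\ne b$. Since $a\not\sqsubseteq_p b$ and $b\not\sqsubseteq_p a$, suitable polynomials carry $(a,b)$ to $(j,j_*)$ and to $(j_*,j)$. So $r$ is not antisymmetric. ∎

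For $S\in\mathcal S$, let $Q_S$ be the poset of reduced prime filters of $S$. Choose one filter from each orbit of $\operatorname{Aut}S$ on $Q_S$. As $S$ varies this gives a finite list $(S_i,p_i)$, $i\in I$. We call the members of $I$ *sorts*, and say that the filters in the orbit of $p_i$ have sort $i$. Let $G_i$ be the stabiliser of $p_i$ in $\operatorname{Aut}S_i$, and write $\sqsubseteq_i$ for $\sqsubseteq_{p_i}$.

For $i,j\in I$, let $\mathcal R_{ij}$ be the set of subuniverses $r$ of $S_i\times S_j$ such that

- $(a,b)\in r$ and $a\in p_i$ imply $b\in p_j$;
- $r$ contains the graph of a bijection $S_i\to S_j$.

The first condition comes from piggyback duality [8, 7]. The second selects the relations which matter asymptotically. The bijection need not be a homomorphism. Composing relations from left to right, we have $\mathcal R_{ij}\circ\mathcal R_{jk}\subseteq\mathcal R_{ik}$.

For $g\in G_i$ put $r_g=\{(a,b)\mid g(a)\sqsubseteq_i b\}$. This relation belongs to $\mathcal R_{ii}$.

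**Lemma 2.2.** *The rule $i\preccurlyeq j\iff\mathcal R_{ij}\ne\emptyset$ defines a partial order on $I$. Every member of $\mathcal R_{ii}$ is contained in $r_g$ for some $g\in G_i$.*

*Proof.* Reflexivity and transitivity are clear. Let $r\in\mathcal R_{ij}$ and $s\in\mathcal R_{ji}$ contain the graphs of bijections $\sigma$ and $\tau$. Since $\tau\sigma$ has finite order, some composite $t=s\circ r\circ\cdots\circ r\circ s\in\mathcal R_{ji}$ contains the graph of $\sigma^{-1}$. Then $r\circ t$ is reflexive and so lies in $\sqsubseteq_i$. It follows that
$$(a,b)\in r\ \Longrightarrow\ a\sqsubseteq_i\sigma^{-1}(b),\qquad (b,a)\in t\ \Longrightarrow\ \sigma^{-1}(b)\sqsubseteq_i a.$$
Hence the graph of $\sigma$ is the intersection of $r$ with the converse of $t$. So $\sigma$ is an isomorphism carrying $p_i$ onto $p_j$. Therefore $i=j$, $\sigma\in G_i$ and $r\subseteq r_\sigma$. This proves both assertions. ∎

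## 3. The counting framework: balanced words and containers

From now on $n$ is assumed to be sufficiently large. For a $q$-element set $S$, let $E_S$ be the Euclidean space of vectors in $\mathbb R^S$ with coordinate sum zero. Let $\gamma$ be the Gaussian probability measure on $E_S$ whose density $\varphi(\xi)$ is proportional to $\exp(-q|\xi|^2/2)$.

For a word $x\in S^n$, let $k_a(x)$ be the number of occurrences of the letter $a$. The *type* of $x$ is
$$\xi(x)=\Bigl(\frac{k_a(x)-n/q}{\sqrt n}\Bigr)_{a\in S}\in E_S.$$
Allowing arbitrary integers $k_a$ with sum $n$ gives a translate $\Lambda_S$ of a point lattice in $E_S$. Let $v_n$ be its covolume. A point $\xi\in\Lambda_S$, or a word of that type, is *balanced* if $|\xi|\le n^{1/10}$. A balanced word contains each letter at least $n/2q$ times.

For $a\ne b$, an *$(a,b)$-step* changes a uniformly chosen occurrence of $a$ to $b$, and does nothing if there is no occurrence. We use three standard facts about a uniformly random word $x$.

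**(P1)** $\Pr(|\xi(x)|>\frac12n^{1/10})=O(1/n)$.

**(P2)** $\Pr(\xi(x)=\xi)=(1+o(1))v_n\varphi(\xi)$, uniformly over balanced $\xi$. In particular, $\xi(x)$ converges in distribution to $\gamma$.

**(P3)** After an $(a,b)$-step, the distribution of $x$ is within $o(1)$ of uniform in total variation.

These follow, respectively, from Hoeffding's inequality, from Stirling's formula, and from the fact that a step produces a given balanced word $y$ with probability $q^{-n}k_b(y)/(k_a(y)+1)$. Note also that, by symmetry, a step takes a uniform word of balanced type $\xi$ to a uniform word of type $\xi+(\mathbf 1_b-\mathbf 1_a)/\sqrt n$.

Let $r\subseteq S\times S'$, where $|S|=|S'|=q$. We write $x\,r\,y$ if the words $x,y$ are related in every position. For $T\subseteq S$, write $r[T]$ for the image of $T$ and put $\xi(T)=\sum_{a\in T}\xi_a$. Call $T$ *tight* if $|r[T]|=|T|$, and define the rational polyhedral cone
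$$C_r=\{(\xi,\zeta)\in E_S\times E_{S'}\mid \xi(T)\le\zeta(r[T])\text{ for all tight }T\}.$$
A bijection $S\to S'$ acts in the obvious way on words and on $E_S$.

**Lemma 3.1.** *If $x\,r\,y$ for some balanced words $x,y$, then $r$ contains the graph of a bijection. If $r$ contains the graph of a bijection $\sigma$, then the following hold.*

(i) *$(\xi(x),\xi(y))\in C_r$ whenever $x\,r\,y$, and $(\xi,\sigma\xi)\in C_r$ for all $\xi\in E_S$.*

(ii) *If $\xi,\zeta$ are balanced and $(\xi,\zeta)\in C_r$, then uniform words $x,y$ of types $\xi,\zeta$ can be coupled so that $x\,r\,y$.*

*Proof.* By Hall's theorem applied to positions, a word of type $\xi$ is related to some word of type $\zeta$ if and only if
$$\xi(T)\le\zeta(r[T])+\bigl(|r[T]|-|T|\bigr)\sqrt n/q\qquad\text{for all }T\subseteq S.$$
For balanced types, this inequality fails if $|r[T]|<|T|$ and holds if $|r[T]|>|T|$. The first assertion follows by Hall's theorem applied to letters. For (i), use the inequality and the fact that $r[T]=\sigma(T)$ when $T$ is tight. For (ii), choose one related pair and apply the same uniformly random permutation of positions to both words. ∎

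Next we need a simple form of the container method of Kleitman and Winston [17]. Balogh, Treglown and Wagner [3] used that method to reprove Kleitman's theorem.

**Lemma 3.2.** *Let $Z$ be an $N$-element set, let $\Gamma(z)\subseteq Z$ for each $z\in Z$, and let $d\ge1$. For $T\subseteq Z$ put*
$$A_T=\bigcup_{z\in T}\Gamma(z),\qquad B_T=\{z\in Z\mid |\Gamma(z)\setminus A_T|<d\}.$$
*Every $U\subseteq Z$ has a subset $T$ with $|T|\le N/d$ and $U\subseteq B_T$. There are at most $(ed)^{N/d}$ subsets of $Z$ of size at most $N/d$.*

*Proof.* Start with $T=\emptyset$ and add elements of $U\setminus B_T$, one at a time, while there are any. Each addition enlarges $A_T$ by at least $d$ elements. The last assertion is the usual bound for a sum of binomial coefficients. ∎

Our last tool combines the uncrossing argument for supermodular functions [19] with Daykin's inequality [9]. The latter states that $|X||Y|\le|X\vee Y||X\wedge Y|$ for subsets $X,Y$ of a finite distributive lattice, where joins and meets are formed elementwise.

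**Lemma 3.3.** *Let $A\subseteq B$ be a random pair of up-sets of a finite poset $Q$. Put $\alpha(p)=\Pr(p\in A)$ and $\beta(p)=\Pr(p\in B)$. Then*
$$\mathbb E\log|\operatorname{Up}(B\setminus A)|\le\int_0^1\log\bigl|\operatorname{Up}(\{p\mid\alpha(p)\le\theta<\beta(p)\})\bigr|\,d\theta .$$

*Proof.* The number $\nu(A,B)=|\operatorname{Up}(B\setminus A)|$ counts the up-sets of $Q$ between $A$ and $B$. Daykin's inequality gives
$$\nu(A,B)\,\nu(A',B')\le\nu(A\cup A',B\cup B')\,\nu(A\cap A',B\cap B').$$
Among the distributions with the given $\alpha,\beta$ which maximise $\mathbb E\log\nu$, choose one maximising $\mathbb E(|A|+|B|)^2$.

Suppose its support contains two pairs which are incomparable under componentwise inclusion. Move equal small masses from these pairs to their union and intersection. This preserves $\alpha$ and $\beta$, does not decrease the first expectation, and strictly increases the second. So the support is a chain. The distribution is then that of $(\{\alpha>\theta\},\{\beta>\theta\})$, with $\theta$ uniform on $[0,1]$. ∎

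## 4. Priestley duals of free algebras and the first constant

We identify a word $x\in S^n$ with the homomorphism $F(n)\to S$ sending the free generators to its letters. A balanced word gives a surjection. Let
$$P_n=\{x^{-1}(p)\mid S\in\mathcal S,\ p\in Q_S,\ x\in S^n\text{ balanced}\}\subseteq\mathsf H(F(n)),$$
and write $[i,x]$ for $x^{-1}(p_i)$. The following proposition is an asymptotic form of the description of Priestley duals in [7, Section 2].

**Proposition 4.1.** *Let $x\in S^n$ and $y\in(S')^n$ be balanced, where $S,S'\in\mathcal S$.*

(i) *For $p\in Q_S$ and $p'\in Q_{S'}$, we have $x^{-1}(p)=y^{-1}(p')$ if and only if $S=S'$ and $(y,p')=(gx,gp)$ for some $g\in\operatorname{Aut}S$.*

(ii) *If $S=S_i$ and $S'=S_j$, then $[i,x]\subseteq[j,y]$ if and only if $x\,r\,y$ for some $r\in\mathcal R_{ij}$.*

(iii) *$|\mathsf H(F(n))\setminus P_n|=O(q^n/n)$. Consequently*
$$\log|F(n)|=\log|\operatorname{Up}(P_n)|+O(q^n/n),\qquad \operatorname{width}\mathsf H(F(n))=\operatorname{width}P_n+O(q^n/n).$$

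*Proof.* If $x$ is surjective and $p$ is reduced, then $\ker x=\Omega(x^{-1}(p))$. This gives (i).

The image of $(x,y)\colon F(n)\to S_i\times S_j$ is the least subuniverse $r$ with $x\,r\,y$. It contains the graph of a bijection by Lemma 3.1. It satisfies the other condition for membership of $\mathcal R_{ij}$ exactly when $[i,x]\subseteq[j,y]$. This gives (ii).

Every prime filter $P$ of $F(n)$ is the preimage of a reduced prime filter of $F(n)/\Omega(P)$, and this quotient is subdirectly irreducible by Lemma 2.1. Quotients with fewer than $q$ elements account for $O((q-1)^n)$ filters. By (P1), unbalanced words account for $O(q^n/n)$. Finally, adding one point to a poset multiplies the number of up-sets by a factor between 1 and 2. ∎

Automorphisms act freely on balanced words. So each point of $P_n$ has a unique sort $i$, and equals $[i,x]$ for exactly $|G_i|$ balanced words $x$. Also, $P_n$ is partitioned into the *fibres*
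$$\{x^{-1}(p)\mid p\in Q_S\}\cong Q_S,$$
each of which arises from exactly $|\operatorname{Aut}S|$ words.

Apply Lemma 3.2 to $P_n$, with $\Gamma(z)={\uparrow}z$ and $d=\lceil n^{3/4}\rceil$. We call the pairs $(A_T,B_T)$ with $|T|\le|P_n|/d$ *containers*. Each container $(A,B)$ consists of up-sets $A\subseteq B$, and every up-set $U$ satisfies $A\subseteq U\subseteq B$ for some container. The logarithm of the number of containers is $O(q^nn^{-3/4}\log n)$. Hence
$$\log|F(n)|\le\max_{(A,B)}\log|\operatorname{Up}(B\setminus A)|+o(q^n/\sqrt n).\tag{1}$$

**Lemma 4.2.** *There is $\eta=O(n^{-1/4})$ with the following property. Let $(A,B)$ be a container. Let $r\in\mathcal R_{ij}$ contain the graph of a bijection $\sigma$ and a pair $(a,b)$ with $b\ne\sigma(a)$. Suppose that $|\xi(x)|\le n^{1/10}-1$ and $[i,x]\in B$. If $y$ is obtained from $\sigma x$ by a $(\sigma(a),b)$-step, then $[j,y]\in A$ with probability at least $1-\eta$.*

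*Proof.* There are at least $n/2q$ equally likely words $y$. Each is balanced and satisfies $x\,r\,y$, so $[j,y]\supseteq[i,x]$. Fewer than $d$ filters above $[i,x]$ lie outside $A$, and each arises from at most $q!$ words. ∎

Call $I'\subseteq I$ *free* if, for all $i,j\in I'$, not necessarily distinct, every member of $\mathcal R_{ij}$ is the graph of a bijection. Let $Q_S[I']$ consist of the members of $Q_S$ with sorts in $I'$, and put
$$h(I')=\sum_{S\in\mathcal S}\frac{\log|\operatorname{Up}(Q_S[I'])|}{|\operatorname{Aut}S|}.$$

**Theorem 4.3.** *For every non-trivial finite distributive-lattice-based algebra $M$,*
$$\lim_{n\to\infty}\frac{\log|F(n)|}{q^n}=c_0:=\max\{h(I')\mid I'\text{ is free}\}.$$
*Moreover, $c_0>0$ if and only if some member of $\mathcal S$ is not orderable.*

*Proof.* Let $I'$ be free. A subuniverse which is the graph of a bijection is the graph of an isomorphism. So, by Proposition 4.1(ii), two comparable points of $P_n$ with sorts in $I'$ lie in the same fibre. These points therefore form a disjoint union of copies of the posets $Q_S[I']$, with $(1-o(1))q^n/|\operatorname{Aut}S|$ copies for each $S$. This proves the lower bound.

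Now take a container $(A,B)$. For balanced $x\in S^n$, let $A_x\subseteq B_x$ be the up-sets of $Q_S$ which it induces on the fibre of $x$. Restriction to fibres gives
$$\log|\operatorname{Up}(B\setminus A)|\le q^n\sum_{S\in\mathcal S}\frac{\mathbb E_x\log|\operatorname{Up}(B_x\setminus A_x)|}{|\operatorname{Aut}S|},$$
where $x$ is a uniform balanced word. The probabilities $\Pr(p\in A_x)$ and $\Pr(p\in B_x)$ depend only on the sort $i$ of $p$. Call them $\alpha_i$ and $\beta_i$. By Lemma 3.3, the right-hand side is at most
$$q^n\int_0^1h(I_\theta)\,d\theta,\qquad\text{where } I_\theta=\{i\mid\alpha_i\le\theta<\beta_i\}.$$

Suppose some member of $\mathcal R_{ij}$ is not the graph of a bijection. Then Lemma 4.2, (P1) and (P3) give $\beta_i\le\alpha_j+o(1)$, uniformly over containers. If $i,j\in I_\theta$, then $\alpha_j\le\theta<\beta_i$. Thus $I_\theta$ is free for all $\theta$ outside a set of measure $o(1)$, and the upper bound follows from (1).

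Finally, $c_0>0$ if and only if some singleton $\{i\}$ is free. By Lemma 2.2 this means that $\sqsubseteq_i$ is equality. Now apply Lemma 2.1. ∎

**Example 4.4** (Heyting algebras). The monolith of a finite subdirectly irreducible Heyting algebra identifies only $1$ and the coatom. So $\{1\}$ is the only reduced prime filter. If $r\in\mathcal R_{ij}$ contains $(a,b)$ and $(a,b')$, then it contains $(1,b\leftrightarrow b')$, whence $b=b'$. Thus $I$ is free, and $c_0=\sum_{S\in\mathcal S}1/|\operatorname{Aut}S|$.

## 5. The Width Theorem

In this section every member of $\mathcal S$ is orderable, so that no $\sqsubseteq_i$ is equality. We abbreviate $E_{S_i}$ and $\Lambda_{S_i}$ to $E_i$ and $\Lambda_i$.

The idea behind the definitions is as follows. A large antichain should occupy a thin layer along a hypersurface in each $E_i$. The layer must be so thin that increasing any one letter leaves it, and the cones $C_r$ restrict the relative positions of the hypersurfaces. It is convenient to treat all the level sets of a function at once.

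A *move* of sort $i$ is a vector $\mu=\mathbf 1_b-\mathbf 1_a$ with $a\sqsubset_i b$. For a differentiable function $f$ on $E_i$, put
$$\partial_{\min}f=\min_\mu\partial_\mu f,$$
where $\mu$ ranges over these moves and $\partial_\mu f=\langle\nabla f,\mu\rangle$.

Call a family $u=(u_i)_{i\in I}$ *admissible* if each $u_i\colon E_i\to[0,1]$ is of class $C^2$, with bounded first and second derivatives, and
$$u_i(\xi)\le u_j(\zeta)\qquad\text{whenever }r\in\mathcal R_{ij}\text{ and }(\xi,\zeta)\in C_r.$$
Define
$$J(u)=\sum_{i\in I}\frac1{|G_i|}\int_{E_i}\partial_{\min}u_i\,d\gamma,\qquad c_1=\sup\{J(u)\mid u\text{ admissible}\}.\tag{2}$$

We first show that $c_1$ is positive and finite. Let $w_i\in E_i$ be the vector of least norm such that $\langle w_i,\mu\rangle\ge1$ for all moves $\mu$ of sort $i$. It is unique, and hence $G_i$-invariant. Put
$$s_i^2=\frac{|w_i|^2}q,\qquad \kappa_i=\frac1{|G_i|\,s_i\sqrt{2\pi}}.$$
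The number $s_i^2$ is the variance of the poset $(S_i;\sqsubseteq_i)$, which goes back to Alekseev [1]; see also [10]. Under $\gamma$, the function $\langle w_i,\xi\rangle$ is normal with mean $0$ and variance $s_i^2$.

**Proposition 5.1.** *We have*
$$\max\Bigl\{\sum_{i\in I'}\kappa_i\Bigm| I'\text{ is an antichain of }(I;\preccurlyeq)\Bigr\}\ \le\ c_1\ \le\ \sum_{i\in I}\kappa_i .$$
*The first inequality is an equality if, whenever $i\prec j$, some $r\in\mathcal R_{ij}$ has no tight sets except $\emptyset$ and $S_i$.*

*Proof.* The optimality conditions for $w_i$ give $w_i=\sum_\mu\lambda_\mu\mu$, where $\lambda_\mu\ge0$, and $\lambda_\mu=0$ unless $\langle w_i,\mu\rangle=1$. Hence $\sum_\mu\lambda_\mu=|w_i|^2$ and $\partial_{\min}u_i\le|w_i|^{-2}\partial_{w_i}u_i$. Integration by parts yields
$$\frac1{|G_i|}\int\partial_{\min}u_i\,d\gamma\le\frac1{|G_i|s_i^2}\int\langle w_i,\xi\rangle\,u_i\,d\gamma\le\kappa_i(\sup u_i-\inf u_i).\tag{3}$$
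This proves the upper bound.

Let $I'$ be an antichain, and let $\chi\colon\mathbb R\to[0,1]$ be smooth and non-decreasing, rising from $0$ to $1$ on $[-\varepsilon,\varepsilon]$. Put $u_i(\xi)=\chi(\langle w_i,\xi\rangle)$ for $i\in I'$. Put $u_j=1$ if $j$ lies strictly above a member of $I'$, and $u_j=0$ for the remaining sorts. The conditions for admissibility between distinct sorts are immediate.

For $r\in\mathcal R_{ii}$, each set $T_t=\{a\mid w_i(a)>t\}$ is a $G_i$-invariant up-set for $\sqsubseteq_i$. So $r[T_t]=T_t$ by Lemma 2.2. Since $\langle w_i,\xi\rangle=\int_{\mathbb R}\xi(T_t)\,dt$, we have $\langle w_i,\xi\rangle\le\langle w_i,\zeta\rangle$ on $C_r$. Thus $u$ is admissible. Also $\partial_{\min}u_i\ge\chi'(\langle w_i,\xi\rangle)$ for $i\in I'$. Letting $\varepsilon\to0$ gives the lower bound.

Under the final hypothesis, every admissible $u$ has $\sup u_i\le\inf u_j$ whenever $i\prec j$. So $\{i\mid\inf u_i<\theta<\sup u_i\}$ is an antichain for each $\theta$. Integrate its total $\kappa$-weight over $\theta\in[0,1]$ and use (3). ∎

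**Proposition 5.2.** *If $u$ is admissible, then $\operatorname{width}P_n\ge(J(u)-o(1))\,q^n/\sqrt n$.*

*Proof.* Number the sorts $1,\dots,|I|$ so that $i\prec j$ implies $i<j$. Choose $L>0$ bounding $|\partial_\mu u_i|$ and $|\partial_\mu^2u_i|$ for all sorts and moves. For $\theta\in\mathbb R$, put $\theta_i=\theta-iL/\sqrt n$. Let $X_\theta$ consist of the pairs $(i,x)$, with $x\in S_i^n$ balanced, such that
$$u_i(\xi(x))\ \le\ \theta_i\ <\ u_i(\xi(x))+\frac{\partial_{\min}u_i(\xi(x))}{\sqrt n}-\frac Ln .$$
We claim that the corresponding filters form an antichain. Suppose that $(i,x),(j,y)\in X_\theta$ and $[i,x]\subsetneq[j,y]$. By Proposition 4.1(ii), $i\le j$.

**Case 1:** $i<j$. Lemma 3.1(i) and admissibility give
$$\theta_i<u_i(\xi(x))+L/\sqrt n\le u_j(\xi(y))+L/\sqrt n\le\theta_j+L/\sqrt n\le\theta_i,$$
which is absurd.

**Case 2:** $i=j$. By Lemma 2.2, $x\sqsubseteq_i g^{-1}y$ for some $g\in G_i$. The words $x$ and $g^{-1}y$ differ, because the filters do. Form $x'$ by changing $x$, in one position where they differ, to agree with $g^{-1}y$. Then $x'\,r_g\,y$, and $\xi(x')=\xi(x)+\mu/\sqrt n$ for a move $\mu$. By Taylor's theorem,
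$$u_i(\xi(y))\ge u_i(\xi(x'))\ge u_i(\xi(x))+\frac{\partial_{\min}u_i(\xi(x))}{\sqrt n}-\frac Ln>\theta_i .$$
This contradicts $(i,y)\in X_\theta$, and proves the claim.

It follows that $\operatorname{width}P_n\ge\sum_{(i,x)\in X_\theta}|G_i|^{-1}$. The set $X_\theta$ is empty unless $0\le\theta\le1+(|I|+1)L/\sqrt n$. Averaging over this interval, we obtain
$$(1+o(1))\operatorname{width}P_n\ge\sum_{i\in I}\frac1{|G_i|}\sum_{x\text{ balanced}}\Bigl(\frac{\partial_{\min}u_i(\xi(x))}{\sqrt n}-\frac Ln\Bigr).$$
The functions $\partial_{\min}u_i$ are bounded and continuous, so (P1) and (P2) complete the proof. ∎

For the converse we turn containers into admissible families, by averaging over types and then smoothing.

**Proposition 5.3.** *Uniformly over containers $(A,B)$, we have $|B\setminus A|\le(c_1+o(1))\,q^n/\sqrt n$.*

*Proof.* For each $n$ choose a container maximising $|B\setminus A|$. Pass to a subsequence along which $\sqrt n\,q^{-n}|B\setminus A|$ tends to its upper limit $\ell\in[0,\infty]$.

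For balanced $\lambda\in\Lambda_i$, let $\alpha_i(\lambda)$ be the proportion of words $x$ of type $\lambda$ with $[i,x]\in A$. For $|\lambda|\le\frac12n^{1/10}$, let $\delta_i(\lambda)$ be the proportion with $[i,x]\in B\setminus A$. Extend both functions by zero to $\Lambda_i$. By (P1) and (P2),
$$q^{-n}|B\setminus A|=(1+o(1))\sum_{i\in I}\frac{v_n}{|G_i|}\sum_{\lambda\in\Lambda_i}\delta_i(\lambda)\varphi(\lambda)+O(1/n).\tag{4}$$

Since $A$ is an up-set, Lemma 3.1(ii) gives
$$\alpha_i(\lambda)\le\alpha_j(\lambda')\quad\text{if $\lambda,\lambda'$ are balanced, $r\in\mathcal R_{ij}$ and $(\lambda,\lambda')\in C_r$}.\tag{5}$$
A step along a move keeps a point of $A$ in $A$. By Lemma 4.2, applied to $\sqsubseteq_i$ and the identity, it takes a point of $B\setminus A$ into $A$ with probability at least $1-\eta$. Thus, for every move $\mu$ of sort $i$,
$$\alpha_i(\lambda+\mu/\sqrt n)-\alpha_i(\lambda)\ge(1-\eta)\,\delta_i(\lambda)\quad\text{if }|\lambda|\le n^{1/10}-1.\tag{6}$$

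Fix $0<\varepsilon<1$. Let $K$ be a smooth radial probability density supported in the ball of radius $\varepsilon$, the same on each $E_i$. For a function $f$ on $\Lambda_i$, define
$$(K*f)(\xi)=v_n\sum_{\lambda\in\Lambda_i}f(\lambda)K(\xi-\lambda),$$
and put $u_i^n=K*\alpha_i$.

Then $0\le u_i^n\le1+o(1)$. A unit ball contains $O(1/v_n)$ points of $\Lambda_i$, so the derivatives of $u_i^n$ of order at most three are bounded uniformly in $n$ and $\xi$. By the Arzelà–Ascoli theorem, we may assume that $u_i^n$ converges locally uniformly, together with its first two derivatives. The limit $u_i\colon E_i\to[0,1]$ is of class $C^2$, with bounded first and second derivatives.

**Claim 1:** $u$ is admissible.

Let $r\in\mathcal R_{ij}$ contain the graph of a bijection $\sigma$. Rational points are dense in $C_r$, so it suffices to consider $(\xi,\zeta)\in C_r$ with rational coordinates. Let $D$ be a common denominator and put $t_n=D\lfloor\sqrt n/D\rfloor/\sqrt n$. Then $t_n\to1$, and
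$$\lambda\longmapsto\lambda'=\sigma(\lambda-t_n\xi)+t_n\zeta$$
is a bijection from $\Lambda_i$ to $\Lambda_j$.

The pair $(\lambda,\lambda')$ is the sum of $t_n(\xi,\zeta)$ and a pair of the form $(z,\sigma z)$. So it belongs to the convex cone $C_r$. Also $|t_n\zeta-\lambda'|=|t_n\xi-\lambda|$, and when this distance is at most $\varepsilon$ both $\lambda$ and $\lambda'$ are balanced. Hence (5) gives $u_i^n(t_n\xi)\le u_j^n(t_n\zeta)$. Now let $n\to\infty$.

**Claim 2:** $\ell\le\exp(q\varepsilon^2/2)\,J(u)$.

On the ball $|\xi|\le n^{1/10}-2$, inequality (6) gives
$$u_i^n(\xi+\mu/\sqrt n)-u_i^n(\xi)\ge(1-\eta)(K*\delta_i)(\xi)$$
for every move $\mu$. By Taylor's theorem, on the same ball,
$$\partial_{\min}u_i^n\ge(1-\eta)\sqrt n\,(K*\delta_i)-O(n^{-1/2}).$$
This ball contains the support of $K*\delta_i$. Integrate over it with respect to $\gamma$. By dominated convergence, the left-hand side tends to $\int\partial_{\min}u_i\,d\gamma$.

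For the right-hand side, note that
$$\tfrac12\bigl(\varphi(\lambda+z)+\varphi(\lambda-z)\bigr)\ge\exp(-q|z|^2/2)\,\varphi(\lambda).$$
As $K$ is even, it follows that
$$\int K*\delta_i\,d\gamma\ge\exp(-q\varepsilon^2/2)\,v_n\sum_\lambda\delta_i(\lambda)\varphi(\lambda).$$
Dividing by $|G_i|$, summing over $i$ and using (4) proves the claim.

Thus $\ell\le\exp(q\varepsilon^2/2)\,c_1$ for every $\varepsilon$, and so $\ell\le c_1$. ∎

The main theorem is now a matter of putting the estimates together.

**Theorem 5.4** (Width Theorem). *Let $M$ be a non-trivial finite distributive-lattice-based algebra, and let $q$ be the largest size of a subdirectly irreducible member of $\mathbb{HSP}(M)$. If every subdirectly irreducible member of size $q$ is orderable, then*
$$\log|F(n)|\sim\operatorname{width}\mathsf H(F(n))\sim c_1\,\frac{q^n}{\sqrt n},$$
*where $c_1$ is given by* (2) *and $0<c_1<\infty$.*

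*Proof.* Proposition 5.1 gives $0<c_1<\infty$. Distinct subsets of an antichain generate distinct up-sets. So Proposition 5.2, inequality (1) and Proposition 5.3 give
$$(c_1-o(1))\frac{q^n}{\sqrt n}\le\operatorname{width}\mathsf H(F(n))\le\log|F(n)|\le(c_1+o(1))\frac{q^n}{\sqrt n}.\qquad∎$$

For distributive lattices there is one sort, with $s^2=1/4$. Then $c_1=\sqrt{2/\pi}$, and we recover Kleitman's theorem. Here are some further cases.

**Example 5.5** (Prioritised default bilattices). The bilattice $\mathbf K_m$ generating $\mathcal V_m$ has $q=3m+4$ elements and a distributive knowledge lattice. We use the following facts from [6, Section 2].

- The subdirectly irreducibles are $\mathbf K_0,\dots,\mathbf K_m$.
- Every element of $\mathbf K_m$ is the value of a constant term.
- The monolith collapses exactly the lowest square $\{\bot,\mathbf f_m,\mathbf t_m,\top_m\}$.
- The only non-trivial compatible partial orders are the knowledge order on this square, extended by equality, and its converse.

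So there are two sorts, given by ${\uparrow}\mathbf t_m$ and ${\uparrow}\mathbf f_m$, and their stabilisers are trivial. The sorts are incomparable, since the two filters are incomparable and every subuniverse of $\mathbf K_m^2$ contains the diagonal. For each sort, $w$ is $-1$ at $\bot$, is $1$ at $\top_m$, and vanishes elsewhere. Hence $s^2=2/q$, and Proposition 5.1 gives $c_1=\sqrt{q/\pi}$. This is the formula stated in Section 1.

**Example 5.6** (Distributive p-algebras). For $k\ge1$, let $S$ be the Boolean lattice $\mathbf 2^k$, with top $e$, enlarged by a new top $1$ and equipped with pseudocomplementation. It is subdirectly irreducible, with monolith identifying only $e$ and $1$ [18]. So the variety it generates has one sort, with $p=\{1\}$ and $|G|=k!$.

The diagonal together with $(e,1)$ is a subuniverse, so $e\sqsubset_p1$. Any two elements not identified by the monolith are distinguished by some atom $t$. The polynomials $(x\wedge t)^*$ and $(x^*\wedge t)^*$ then show that they are $\sqsubseteq_p$-incomparable. Thus $s^2=1/(2q)$, and
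$$\log|F(n)|\sim\frac{(2^k+1)^{n+1/2}}{k!\,\sqrt{\pi n}}.$$

**Example 5.7** (Kleene algebras; compare [5]). Here $S=\{0<a<1\}$, with sorts given by $\{1\}$ and $\{a,1\}$. The first order has $a\sqsubset0$ and $a\sqsubset1$, and the second is its converse. Both have $s^2=2/9$. The subuniverse $S^2\setminus\{(0,1),(1,0)\}$ relates the first sort to the second and has only trivial tight sets. By Proposition 5.1 only one sort contributes, and $c_1=3/(2\sqrt\pi)$.

The last example shows that neither bound in Proposition 5.1 can replace the variational problem.

**Example 5.8.** Let $M$ be the chain $0<1<2<3$, expanded by all order-preserving unary maps which preserve the partition $01|23$. This partition is the monolith. There are two sorts, with $p_1={\uparrow}3$ and $p_2={\uparrow}1$. Both carry the chain order, so they have the same $w$, $s$ and $\kappa$.

Put $T=\{2,3\}$. The set $\mathcal R_{21}$ is empty, since every subuniverse of $M^2$ contains $(1,1)$. The operation with values $0,0,3,3$ shows that the largest member of $\mathcal R_{12}$ is $\{(a,b)\mid a\in T\Rightarrow b\in T\}$. So the condition linking the sorts is
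$$u_1(\xi)\le u_2(\zeta)\quad\text{whenever }\xi(T)\le\zeta(T).$$

Take $\chi$ as in Proposition 5.1, with $\chi(-z)=1-\chi(z)$. For each real $t$, the functions
$$u_1(\xi)=\chi(\xi(T))\,\chi(\langle w,\xi\rangle-t),\qquad u_2(\xi)=1-u_1(-\xi)$$
form an admissible family. Letting $\varepsilon\to0$ gives
$$c_1\ge2\kappa\exp\bigl(-t^2/(2s^2)\bigr)\,\Pr\bigl(\xi(T)>0\mid\langle w,\xi\rangle=t\bigr).$$
At $t=0$ the right-hand side equals $\kappa$. Its derivative there is positive, because $\xi(T)$ and $\langle w,\xi\rangle$ have correlation $2/\sqrt5$. So $c_1>\kappa$.

Suppose that $J(u)\to2\kappa$ along a sequence of admissible families. By (3), along a subsequence both components converge almost everywhere to the indicator of $\{\langle w,\xi\rangle>0\}$. This violates the linking condition on the non-empty open set of pairs with $\xi(T)<\zeta(T)$ and $\langle w,\xi\rangle>0>\langle w,\zeta\rangle$. Therefore $\kappa<c_1<2\kappa$.

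## 6. Free algebras over non-distributive lattices

We now allow the lattice underlying $M$ to be arbitrary, keeping the meanings of $q$ and $\mathcal S$. In place of Priestley duality we use the Baker–Pixley theorem [2]. It states that, in the presence of a majority term, a tuple belongs to a subdirect product of finitely many algebras whenever each pair of its coordinates belongs to the corresponding two-coordinate projection.

Daykin's inequality is no longer available, and a removal lemma takes its place. Friedgut and Regev [11] proved a removal lemma for powers of undirected graphs. We need arbitrary relations, but only for bounded degrees. The first case of our proof uses a rank argument in the manner of Haemers [12].

**Lemma 6.1.** *Let $r\subseteq S\times S'$ properly contain the graph of a bijection between $q$-element sets, and fix $D$. Let $U\subseteq S^n$ and $U'\subseteq(S')^n$ consist of balanced words. If the bipartite graph on $U,U'$ defined by $x\,r\,y$ has all degrees at most $D$, then it has $o(q^n)$ edges, uniformly in $U,U'$.*

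*Proof.* **Case 1:** $r$ contains the graphs of two bijections.

Consider the matrix with independent variables in the positions of $r$ and zeros elsewhere. Its determinant has at least two monomials. It can therefore be written as $zf+g$, where $z$ is a variable and $f,g$ are non-zero polynomials in the other variables. Give those variables non-zero values with $fg\ne0$, and put $z=-g/f$. We obtain a singular matrix $W$ whose support is exactly $r$.

An induced matching in our graph gives a non-singular diagonal submatrix of $W^{\otimes n}$. So it has at most $(q-1)^n$ edges. Choosing an induced matching greedily shows that the graph has at most $2D^2(q-1)^n$ edges.

**Case 2:** $r$ contains the graph of only one bijection.

Identify $S$ with $S'$ along it. Then $r$ has no directed cycles except loops, so we may take $S=\{1,\dots,q\}$ with $r\subseteq{\le}$. Related balanced words $x,y$ differ in at most $\sum_m(y_m-x_m)=O(n^{3/5})$ positions.

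Let $U_0$ be the set of non-isolated members of $U$, and choose a neighbour $y(x)$ for each $x\in U_0$. Fix $(a,b)\in r$ with $a\ne b$, and fix an integer $k$. Starting from a uniform word $x^1$, form $x^2,\dots,x^k$ by successive $(b,a)$-steps. These words are distinct with probability $1-o(1)$.

Given that $x^s\in U_0$, with probability $1-o(1)$ all later steps occur in positions where $x^s$ and $y(x^s)$ agree. In that event $x^t\,r\,y(x^s)$ for all $t\ge s$. Considering the first $s$ with $x^s\in U_0$, we see that with probability $1-o(1)$ at most $D$ of the $k$ words lie in $U_0$. By (P3), $k|U_0|/q^n\le D+o(1)$. Since $k$ is arbitrary, $|U_0|=o(q^n)$. There are at most $D|U_0|$ edges. ∎

**Theorem 6.2.** *For every non-trivial finite lattice-based algebra $M$, the sequence $q^{-n}\log|F(n)|$ converges. Its limit is positive if and only if some member of $\mathcal S$ is not orderable.*

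*Proof.* Let $X_n$ contain one word from each automorphism orbit of balanced words over members of $\mathcal S$, and write $S_x$ for the alphabet of $x$. The algebra $F(n)$ is a subdirect product of its subdirectly irreducible quotients. All but $O(q^n/n)$ of these are given by the members of $X_n$. Hence
$$\log|F(n)|=\log\bigl|\{(x(t))_{x\in X_n}\mid t\in F(n)\}\bigr|+O(q^n/n).\tag{7}$$

Let $r(x,y)$ be the subuniverse of $S_x\times S_y$ generated by the pairs $(x_m,y_m)$. For distinct $x,y\in X_n$, it contains the graph of a bijection by Lemma 3.1. The containment is proper, since $x$ and $y$ lie in different orbits.

Call a non-empty set $H\subseteq S$ a *block* if $H^2$ lies in every reflexive subuniverse of $S^2$ other than the diagonal. A *box* consists of a set $Y\subseteq X_n$ and blocks $H_x\subseteq S_x$, for $x\in Y$, such that
$$H_x\times H_y\subseteq r(x,y)\quad\text{for all distinct }x,y\in Y.$$
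Let $b_n$ be the maximum of $q^{-n}\sum_{x\in Y}\log|H_x|$ over all boxes.

**Claim 1:** $\log|F(N)|\ge b_nq^N$ for all $N\ge n$.

Given a box, consider the concatenations $xz$ with $x\in Y$ and $z\in S_x^{N-n}$. Assign to each an arbitrary value in $H_x$. If $x\ne y$, then $r(xz,yz')\supseteq r(x,y)\supseteq H_x\times H_y$. If $z\ne z'$, then $r(xz,xz')$ is reflexive and is not the diagonal, so it contains $H_x^2$. By the Baker–Pixley theorem, every assignment is realised by an element of $F(N)$.

**Claim 2:** $\log|F(n)|\le(b_n+o(1))q^n$.

Form a graph on $\{(x,a)\mid x\in X_n,\ a\in S_x\}$ by joining $(x,a)$ to $(y,b)$ when $x\ne y$ and $(a,b)\notin r(x,y)$. Each tuple in (7) gives an independent set.

Fix $d$ and apply Lemma 3.2, taking $\Gamma(z)$ to be the neighbourhood of $z$. Each independent set lies in one of $2^{O(q^n\log(ed)/d)}$ sets $C=B_T\setminus A_T$, where the implied constant does not depend on $d$. Each $C$ induces a graph with all degrees less than $d$.

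Take a set $C$ containing at least one of our tuples, and put $H_x=\{a\mid(x,a)\in C\}$. Then $C$ contains at most $\prod_x|H_x|$ tuples. Call a pair $(x,y)$ *bad* if either $x\ne y$ and $H_x\times H_y\not\subseteq r(x,y)$, or $x=y$ and $H_x$ is not a block. In both cases there are a subuniverse $r$ of $S_x\times S_y$, properly containing the graph of a bijection, and a pair $(a,b)\notin r$, such that
$$x\,r\,y,\qquad a\in H_x,\qquad b\in H_y.$$

Fix the two alphabets, $r$, $a$ and $b$. The number of choices is bounded. Let $U$ and $U'$ consist of the members of $X_n$ over the respective alphabets with $a\in H_x$ and $b\in H_y$. If $x\in U$ and $y\in U'$ are distinct and $x\,r\,y$, then $(x,a)$ and $(y,b)$ are adjacent in $C$. So Lemma 6.1 applies with $D=d$, and there are only $o(q^n)$ bad pairs.

Deleting all words which occur in bad pairs leaves a box. Hence $\sum_x\log|H_x|\le(b_n+o(1))q^n$. Since $d$ is arbitrary, the claim follows from (7).

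The two claims give
$$\limsup_{n\to\infty}q^{-n}\log|F(n)|\le\limsup_{n\to\infty}b_n\le\liminf_{N\to\infty}q^{-N}\log|F(N)|.$$
So the limit exists. They also show that it is positive exactly when some member of $\mathcal S$ has a block with more than one element, since a single word with any block forms a box.

An orderable algebra has no such block, by antisymmetry. Suppose that $S\in\mathcal S$ is not orderable. Choose $a<b$ identified by its monolith, and let $j$ be minimal with $j\le b$ and $j\nleq a$. Then $j$ is join-irreducible, and the monolith identifies $j$ with $j_*=j\wedge a$. So $p={\uparrow}j$ is reduced. The compatible partial order $\sqsubseteq_p$ must therefore be equality. The argument for Lemma 2.1(ii), which uses only that $j$ is join-irreducible, now shows that $\{j_*,j\}$ is a block. ∎

One case is left unsettled. If the lattice is not distributive and every member of $\mathcal S$ is orderable, we do not know whether $\sqrt n\,q^{-n}\log|F(n)|$ must converge.
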